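\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Sing}{\mathcal S}
\newcommand{\cc}{\mathsf c}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tvp}{\tilde\varphi}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\DeclareMathOperator{\dist}{dist}

\title{A short derivation of Haff's law for dispersing billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Grigo's theorem that a weakly inelastic particle in
a dispersing billiard with finite horizon and no cusps cools according to
Haff's law. Corner points are allowed, and the initial distribution may be
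carried by a single unstable curve. The only statistical property used is
the ergodicity of the elastic billiard.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Planar dispersing billiards are among the few mechanical systems for which
macroscopic laws have been deduced from the equations of motion. Diffusion in
the Lorentz gas \cite{BS81} and viscosity in the periodic two-disk fluid
\cite{BSp} are two examples. In a granular medium the collisions dissipate
energy \cite{BP}, and the basic macroscopic law is due to Haff \cite{Haff}:
the temperature to the power $-\frac12$ grows linearly in time.

Grigo \cite{Grigo} derived this law for two weakly inelastic disks on a
torus. Their relative position moves like a point particle in a dispersing
billiard table $Q$. At each collision its normal velocity $w$ is reversed and
multiplied by $1-\eta(w)$, where $\eta\approx\ep\,q$ and $\ep$ is small. The
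purpose of this paper is to give a simpler proof of his result, which is the
following. The precise version is Theorem~\ref{thm_joint}.

\begin{theorem}[Haff's law]
\label{thm_main}
Let $Q$ be a piecewise smooth dispersing table with finite horizon and no
cusps. Fix the initial speed, and let the initial position and direction be
distributed according to a standard family. As $\ep\to0$, the speed at time
$t/\ep$ converges in probability, uniformly for $t$ in bounded intervals, to
the solution of
\begin{equation}
\label{eq_haff}
\frac{d\bar\cc}{dt}
=-\frac{|\partial Q|}{\pi|Q|}\,\bar\cc^{\,2}
\int_0^{\pi/2}q(\bar\cc\cos\vp)\cos^3\vp\,d\vp
\end{equation}
with the same initial value.
\end{theorem}

The angle of reflection depends on the speed, so this is an averaging problem
for a fully coupled fast-slow system with singularities. The proof in
\cite{Grigo}, which is the only one we know of, uses the method of standard
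pairs; see \cite{Dol,CD,DL} for that method. It requires invariant cones,
curvature and distortion bounds in homogeneity strips, a one-step expansion
estimate and a growth lemma, all for the inelastic map and uniformly in
$\ep$. These are combined with exponential equidistribution for the elastic
map, a coupling along its stable manifolds, and a martingale problem.

We start instead from the fact that an inelastic collision changes the
Liouville measure only by a factor $1+O(\ep)$. A bounded density therefore
stays bounded during $O(1/\ep)$ collisions, and for such initial
distributions averaging follows from ergodicity alone. This is the classical
argument of Anosov \cite{Anosov} and Kasuga \cite{Kasuga}, see also
\cite{LM}. Anosov's theorem was extended to a billiard system, the adiabatic
piston, by Wright \cite{Wright}.

That argument gives convergence in measure on the three-dimensional phase
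space, and for general fully coupled systems one cannot expect more
\cite{Kifer}. Theorem~\ref{thm_main}, however, concerns a fixed speed and
possibly a single curve. To bridge the gap we thicken the curve by $\delta$
in the angle and by $\delta^2$ in the speed. We then deform each orbit
starting in the thickened curve into one starting on the curve itself, keeping
the direction of its last flight fixed. After a short transient this moves
each collision by only $O(\ep\delta^2)$. The classical argument confines the
speed to a window of width $O(\delta^2)$, and then the volume bound shows
that the deformation meets a singularity with probability $O(\ep\delta)$ per
collision. The total over $O(1/\ep)$ collisions is $O(\delta)$. We never have
to count the pieces into which a curve is cut, and none of the uniform growth
or mixing estimates listed above is needed.

Thickening an unstable leaf is an idea that goes back to Margulis \cite{Mar}.
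Our deformation is a finite-time, center-stable version of the construction
of stable manifolds and their absolutely continuous holonomy for maps with
singularities \cite{Sinai,KS}. Its estimates come from the Green's function of
the Jacobi equation, as is customary for twist maps \cite{AMB}. The facts
about billiards that we quote concern only the elastic map, and are listed as
(B1)--(B3) below. No result of \cite{Grigo} is used.

\section{Description of the map}

Let $Q$ be a compact connected domain in the plane or the torus. Its boundary
consists of finitely many compact $C^3$ dispersing walls with curvature
$\K\ge\K_{\min}>0$. Walls meet only at their endpoints, two at each corner,
and all interior angles are positive. The free path $\tau$ is bounded.

We use the coordinates $x=(s,\vp)$ of \cite{CM}, namely arc length and angle
of reflection. The phase space $\M$ is the disjoint union of the sets
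$\text{wall}\times[-\frac\pi2,\frac\pi2]$, each with its Euclidean metric.
Let $\Sing$ consist of $\partial\M$ and of all $x$ whose ray next meets
$\partial Q$ tangentially or at a corner. The elastic billiard map $\F$ has
the following properties.

\begin{itemize}
\item[(B1)] \cite[Chapter 2]{CM} The map
$\F\colon\M\setminus\Sing\to\operatorname{int}\M$ is $C^2$ and injective. It
preserves the probability measure
$d\nu=\cos\vp\,ds\,d\vp/(2|\partial Q|)$, and
$\bar\tau:=\int\tau\,d\nu=\pi|Q|/|\partial Q|$. If
$(s_1,\tvp_1)=\F(s_0,\vp_0)$, then
\begin{equation}
\label{eq_DF}
\begin{split}
-\cos\tvp_1\,ds_1&=\cos\vp_0\,ds_0+\tau\,(\K_0\,ds_0+d\vp_0),\\
\K_1\,ds_1-d\tvp_1&=\K_0\,ds_0+d\vp_0 .
\end{split}
\end{equation}
Up to sign, $\K\,ds+d\vp$ is the differential of the direction of the
outgoing ray.
\item[(B2)] \cite[Lemma 2.7]{DT} The set $\Sing$ is compact. It is the union
of $\partial\M$ and finitely many decreasing curves.
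\item[(B3)] \cite{Sinai,BS73} The measure $\nu$ is ergodic for $\F$. For
tables with corners see also \cite{Ch,DT}.
\end{itemize}
By (B2) we have $\nu\{\dist(x,\Sing)\le r\}\le Cr$, and a curve of positive
slope in $\operatorname{int}\M$ meets $\Sing$ at most countably many times.

The dissipation is described by twice differentiable functions
$\eta=\eta^{(\ep)}\colon(0,\infty)\to[0,1)$. Put $\eta_1(w)=w\eta'(w)$ and
$\eta_2(w)=w^2\eta''(w)$. We assume that
\begin{equation}
\label{eq_H}
\eta+|\eta_1|+|\eta_2|\le C\ep,
\qquad
\eta^{(\ep)}/\ep\to q\quad\text{uniformly on bounded sets.}
\end{equation}
These are the assumptions of \cite{Grigo}, except that no rate of convergence
is required. They imply that $q$ is bounded and is a Lipschitz function of
$\log w$.

The inelastic map acts on points $\hat x=(x,\cc)$, where $\cc>0$ is the
speed. It is $\hat\F=P\circ\hat\F_0$, where $\hat\F_0(x,\cc)=(\F x,\cc)$ and
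$P(s,\tvp,\cc)=(s,\vp,\sigma\cc)$ is determined by
\[
\sigma\sin\vp=\sin\tvp,\qquad
\sigma\cos\vp=(1-\eta)\cos\tvp,\qquad
\eta=\eta(\cc\cos\tvp).
\]
Thus $\sigma^2=1-(2\eta-\eta^2)\cos^2\tvp$ and $\tan\vp=\tan\tvp/(1-\eta)$,
so that
\begin{equation}
\label{eq_P}
\log\sigma=-\eta\cos^2\tvp+O(\ep^2),\qquad \vp=\tvp+O(\ep).
\end{equation}
We will need the two quantities
\[
a=\frac{\cos\vp}{\cos\tvp}=\frac{1-\eta}{\sigma},
\qquad
b=\frac{\partial\vp}{\partial\tvp}=\frac{1-\eta-\eta_1\sin^2\tvp}{\sigma^2},
\]
both of which are $1+O(\ep)$. For $w=\cc\cos\tvp$ we have
$d\log w=d\cc/\cc-\tan\tvp\,d\tvp$, $d\eta=\eta_1\,d\log w$ and
$d\eta_1=(\eta_1+\eta_2)\,d\log w$. Hence
\begin{gather}
\label{eq_DP}
d\vp=b\,d\tvp+\frac{\eta_1\sin\tvp\cos\tvp}{\sigma^2}\,\frac{d\cc}{\cc},
\qquad
|d\log\sigma|\le C\ep\Big(|d\tvp|+\frac{|d\cc|}{\cc}\Big),\\
\label{eq_Dab}
|d\log a|+|d\log b|\le
C\ep\Big(\frac{|d\tvp|}{\cos\vp}+\frac{|d\cc|}{\cc}\Big).
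\end{gather}

Fix $\cc_*>0$ and $0<\bar T<\infty$, and let $N=\lceil\bar T/\ep\rceil$.
Orbits of $\hat\F$ are written $\hat x_n=(x_n,\cc_n)=(s_n,\vp_n,\cc_n)$. The
symbols $\tvp_n,\K_n,a_n,b_n$ refer to the $n$th collision, and
$\tau_n=\tau(x_n)$. That collision occurs at time $t_n/\ep$, where
\[
t_n=\ep\sum_{k<n}\frac{\tau_k}{\cc_k}.
\]
An orbit is \emph{regular} if $x_n\notin\Sing$ for $0\le n\le N$. All initial
speeds will satisfy $|\log(\cc_0/\cc_*)|\le1$. By \eqref{eq_P} the speeds
$\cc_0,\dots,\cc_N$ then lie in a compact interval $J\subset(0,\infty)$ that
does not depend on $\ep$.

Throughout, $\ep$ is sufficiently small. The letter $C$ denotes constants
that do not depend on $\ep$, on $n$, on the orbit, or on the parameter
$\delta$ introduced in Section~\ref{sect_curves}.

\begin{lemma}[Volume bound]
\label{lem_volume}
Let $d\mu=\cc^2\,d\cc\,d\nu$. Then $\mu(\hat\F^{-n}A)\le C\mu(A)$ for all
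Borel sets $A$ and all $n\le N$. In particular, $\mu$-almost every orbit is
regular.
\end{lemma}

\begin{proof}
The map $\hat\F_0$ preserves $\mu$. In the coordinates $v=\cc\sin\vp$ and
$w=\cc\cos\vp$, the measure $\mu$ is a constant multiple of $w\,ds\,dv\,dw$,
and $P$ only replaces $w$ by $(1-\eta(w))w$. So $P$ is injective, and its
Jacobian with respect to $\mu$ is $(1-\eta)(1-\eta-\eta_1)\ge1-C\ep$.
Finally, $(1-C\ep)^{-N}$ is bounded.
\end{proof}

Corners are dealt with by the following inelastic version of the usual bound
on corner series \cite{CM}.

\begin{lemma}[Corner series]
\label{lem_corner}
There are $m\ge1$ and $\tau_*>0$, independent of $\ep$, such that among any
$m$ consecutive flights at least one has length at least $\tau_*$.
\end{lemma}

\begin{proof}
The complement of $Q$ is locally convex except at corners of angle
$\alpha<\pi$. So if $\tau_*$ is small, a run of flights shorter than $\tau_*$
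stays near one such corner and alternates between its two sides. Let
$\psi_n=\pm\vp_n$, with the sign chosen so that $\psi_n>0$ when the
tangential velocity points away from the corner. In a straight wedge with
elastic reflections $\psi_{n+1}=\psi_n+\alpha$. The curvature of the sides
adds an error that tends to zero with $\tau_*$, and by \eqref{eq_P} the
dissipation adds $O(\ep)$. Thus $\psi_{n+1}\ge\psi_n+\alpha/2$ along the run.
Since $|\psi_n|\le\pi/2$, the run has at most $2\pi/\alpha$ flights.
\end{proof}

\section{Linearized dynamics}

Consider an orbit segment $\hat x_0,\dots,\hat x_L$ with $L\le N$ and
$x_0,\dots,x_{L-1}\notin\Sing$. A \emph{variation} is a sequence of tangent
vectors $d\hat x_n=D\hat\F^n\,d\hat x_0$ along it. We describe it by the
Jacobi coordinates
\[
\xi_n=(-1)^n\cos\vp_n\,ds_n,\qquad
\omega_n=(-1)^n(\K_n\,ds_n+d\vp_n),\qquad
\zeta_n=d\cc_n/\cc_n .
\]
For $n\ge1$, equations \eqref{eq_DF} and \eqref{eq_DP} give
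\begin{equation}
\label{eq_jacobi}
\xi_n=a_n(\xi_{n-1}+\tau_{n-1}\omega_{n-1}),\qquad
\omega_n=r_n\xi_n+b_n\omega_{n-1}+f_n,
\end{equation}
where
\[
r_n=\frac{(1+b_n)\K_n}{\cos\vp_n}\ge\K_{\min},\qquad
|f_n|\le C\ep|\zeta_{n-1}| .
\]
Since $|r_n\xi_n|\ge\K_{\min}|ds_n|$, the second equation in
\eqref{eq_jacobi} bounds $ds_n$ without any factor $1/\cos\vp_n$. Using
\eqref{eq_DF} and \eqref{eq_DP} again, we obtain
\begin{align}
\label{eq_recover}
|ds_n|+|d\vp_n|+|d\tvp_n|&\le C(|\omega_n|+|\omega_{n-1}|+|f_n|),\\
\label{eq_zeta}
|\zeta_n-\zeta_{n-1}|&\le C\ep(|\omega_n|+|\omega_{n-1}|+|\zeta_{n-1}|).
\end{align}
Given any number $r_0>0$, we define $f_0$ by
\begin{equation}
\label{eq_bc}
\omega_0=r_0\xi_0+f_0 .
\end{equation}
The next lemma contains all the hyperbolicity that we need.

\begin{lemma}[Boundary value estimate]
\label{lem_linear}
There are $C$ and $\theta\in(0,1)$, independent of $r_0$ and $L$, such that
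every variation satisfies
\[
|\zeta_n|\le CZ,\qquad
|\omega_n|\le C\big(\theta^n|f_0|+\theta^{L-n}|\omega_L|+\ep Z\big)
\qquad(0\le n\le L),
\]
where $Z=|\zeta_0|+\ep|f_0|+\ep|\omega_L|$.
\end{lemma}

\begin{proof}
We regard \eqref{eq_jacobi} and \eqref{eq_bc} as a linear system for
$(\xi_n,\omega_n)$ with forcing $f_0,\dots,f_L$. Let
$(\xi^\pm_n,\omega^\pm_n)$ be the solutions of \eqref{eq_jacobi} without
forcing for which
\[
(\xi_0^+,\omega_0^+)=(1,r_0),\qquad(\xi_L^-,\omega_L^-)=(1,0).
\]
Forward induction gives $\xi_n^+,\omega_n^+>0$. Backward induction gives
$\xi_n^->0\ge\omega_n^-$, and $\xi_n^-\ge\tau_n|\omega_n^-|$ for $n<L$.
Therefore
\begin{align*}
\omega_n^+&\ge(b_n+a_nr_n\tau_{n-1})\,\omega_{n-1}^+&&(1\le n\le L),\\
|\omega_{n-1}^-|&\ge b_n^{-1}(1+r_n\tau_n)\,|\omega_n^-|&&(1\le n<L).
\end{align*}
Each factor is at least $1-C\ep$. By Lemma~\ref{lem_corner}, a product of $m$
consecutive factors is at least
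$(1-C\ep)^m(1+\K_{\min}\tau_*)\ge1+\frac12\K_{\min}\tau_*$. So for some
$\theta<1$,
\begin{equation}
\label{eq_decay}
\omega_n^+\le C\theta^{k-n}\omega_k^+\quad(n\le k),\qquad
|\omega_n^-|\le C\theta^{n-k}|\omega_k^-|\quad(n\ge k).
\end{equation}

For $0\le k\le L$ put $W_k=\omega_k^+/\xi_k^++|\omega_k^-|/\xi_k^-$ and
\[
G^k_n=-\frac{(\xi_n^+,\omega_n^+)}{W_k\,\xi_k^+}\quad(n<k),\qquad
G^k_n=-\frac{(\xi_n^-,\omega_n^-)}{W_k\,\xi_k^-}\quad(n\ge k).
\]
At $n=k$ the second expression minus the first equals $(0,1)$. Hence $G^k$
solves the system with $f_k=1$ and all other $f_j=0$. Its $\omega$-component
vanishes at $n=L$, and by \eqref{eq_decay} it is at most $C\theta^{|n-k|}$ in
absolute value. A solution of the system with no forcing is a multiple of
$(\xi^+,\omega^+)$, so
\[
(\xi_n,\omega_n)=\sum_{k=0}^Lf_k\,G^k_n
+\frac{\omega_L}{\omega_L^+}\,(\xi_n^+,\omega_n^+).
\]
With $Z'=\max_{n\le L}|\zeta_n|$ this yields
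\[
|\omega_n|\le C\big(\theta^n|f_0|+\theta^{L-n}|\omega_L|+\ep Z'\big).
\]
Since $\ep L\le C$, Gronwall's inequality applied to \eqref{eq_zeta} gives
\[
Z'\le C\Big(|\zeta_0|+\ep\sum_{n\le L}|\omega_n|\Big)\le C(Z+\ep Z').
\]
For small $\ep$ it follows that $Z'\le CZ$, which proves both estimates.
\end{proof}

\section{Dynamics of unstable curves}
\label{sect_curves}

By an \emph{unstable curve} we mean a graph $\vp=\gamma(s)$ in
$\operatorname{int}\M$ over a compact interval $I$, with $\gamma'$ positive
and Lipschitz. In this section and the next we fix such a curve, and
constants may depend on it. For small $\delta>0$ we thicken it to the family
of initial conditions
\[
\hat x_0(s,p)=\big(s,\ \gamma(s)+p_1,\ \cc_*e^{p_2}\big),\qquad
s\in I,\quad p\in\Omega_\delta=[-\delta,\delta]\times[-\delta^2,\delta^2].
\]
For variations within this family we take
$r_0=(\K_0+\gamma'(s))/\cos\vp_0$. Then
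\[
f_0=dp_1,\qquad\zeta_0=dp_2,
\]
and \eqref{eq_recover} also holds for $n=0$ if $\omega_{-1}$ and $d\tvp_0$
are omitted. We apply Lemma~\ref{lem_linear} twice, first along the curves
$p=\mathrm{const}$ and then across them.

\begin{lemma}[Positivity]
\label{lem_positive}
For each $p$, all but countably many $s\in I$ give regular orbits. Along
these orbits the variation $\partial/\partial s$ satisfies
$\xi_n,\omega_n>0$ and
\begin{gather}
\label{eq_positive}
\omega_n=r_n\xi_n+b_n^*\,\omega_{n-1}
\quad\text{with}\quad|b_n^*-b_n|\le C\ep^2\qquad(n\ge1),\\
\label{eq_B}
B_n:=\frac{\omega_n}{\xi_n}\le C\sum_{j=\max(0,n-m)}^n\frac1{\cos\vp_j}.
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $x_0,\dots,x_{n-1}\notin\Sing$, which is an open condition on
$s$. Here $f_0=\zeta_0=0$, so Lemma~\ref{lem_linear} with $L=n-1$ gives
$|\zeta_{n-1}|\le C\ep|\omega_{n-1}|$. Thus $|f_n|\le C\ep^2|\omega_{n-1}|$,
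which is \eqref{eq_positive}, and positivity follows by induction. Moreover,
\[
(-1)^n\,ds_n>0,\qquad
(-1)^n\,d\vp_n=b_n\K_n|ds_n|+b_n^*\,\omega_{n-1}>0 .
\]
So the curve $s\mapsto x_n$ has positive slope and meets $\Sing$ for at most
countably many $s$. Induction on $n$ proves the first assertion. The smallness
of $\ep$ required so far does not depend on $\gamma$.

Finally, $B_0=r_0\le C/\cos\vp_0$ and
\[
B_n=r_n+\frac{b_n^*/a_n}{\tau_{n-1}+1/B_{n-1}}
\le\frac C{\cos\vp_n}+2\min\Big(B_{n-1},\frac1{\tau_{n-1}}\Big).
\]
Iterate this inequality until reaching either time $0$ or a flight of length
at least $\tau_*$. By Lemma~\ref{lem_corner} this takes at most $m$ steps,
and \eqref{eq_B} follows.
\end{proof}

From now on let $\ep\le\delta^2$. Consider a variation of a regular orbit
with
\[
|dp_1|\le\delta,\qquad|dp_2|\le\delta^2,\qquad\omega_N=0 .
\]
By Lemma~\ref{lem_linear} with $L=N$ and by \eqref{eq_recover}, there is a
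constant $C_0\ge1$ such that
\begin{equation}
\label{eq_rho}
|ds_n|+|d\vp_n|+|d\tvp_n|\le\rho_n:=C_0(\delta\theta^n+\ep\delta^2),
\qquad|\zeta_n|\le C\delta^2 .
\end{equation}
To measure whether an orbit has room for displacements of this size, put
\[
\chi_\rho(x)=\mathbf 1\{\dist(x,\Sing)\le2\rho\}+\frac\rho{\cos\vp},
\qquad
X(s,p)=\sum_{n=0}^N\chi_{\rho_n}\big(x_n(s,p)\big).
\]
We set $X(s,p)=\infty$ if the orbit is not regular or if
$\dist(s,\partial I)\le\rho_0$. By (B2) and the form of $\nu$,
\begin{equation}
\label{eq_chi}
\int\chi_\rho\,d\nu\le C\rho .
\end{equation}

\begin{lemma}[Shadowing]
\label{lem_shadow}
For each $p\in\Omega_\delta$ there is an injective $C^1$ map $\Phi$ into $I$,
defined on an open set containing $\{s:X(s,p)<1\}$, with the following
property. If $X(s,p)<1$, then the orbit $\hat x_n'=\hat x_n(\Phi(s),0)$ is
regular, it is related to $\hat x_n=\hat x_n(s,p)$ by
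\begin{equation}
\label{eq_close}
|\cc_n'-\cc_n|+|t_n'-t_n|\le C\delta^2\qquad(0\le n\le N),
\end{equation}
and
\begin{equation}
\label{eq_jac}
\Big|\frac{d\Phi}{ds}(s)\Big|\ge e^{-CX(s,p)} .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Definition of $\Phi$.}
Let $U$ be the relatively open set of
$(s,u)\in\operatorname{int}I\times[0,1]$ for which the orbit of
$\hat x_0(s,(1-u)p)$ is regular. Let $\Theta(s,u)$ be the direction of that
orbit after its $N$th collision. On $U$ the function $\Theta$ has locally
Lipschitz first derivatives, and $d\Theta=\pm\omega_N$. By
Lemma~\ref{lem_positive}, $\partial_s\Theta\ne0$. Let $\Phi$ be the map from
$u=0$ to $u=1$ defined by the differential equation
\[
\frac{ds}{du}=-\frac{\partial_u\Theta}{\partial_s\Theta}\qquad\text{in }U,
\]
wherever the solution exists that long. By uniqueness and continuous
dependence, $\Phi$ has an open domain and is continuous and injective. Since
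$\Theta(\Phi(s),1)=\Theta(s,0)$, it is $C^1$ and
\begin{equation}
\label{eq_ratio}
\frac{d\Phi}{ds}(s)
=\frac{\partial_s\Theta(s,0)}{\partial_s\Theta(\Phi(s),1)} .
\end{equation}

\emph{The domain of $\Phi$.}
Suppose that $X(s,p)<1$. Then $\dist(s,\partial I)>\rho_0$, and
$\dist(x_n,\Sing)>2\rho_n$ for all $n\le N$. The derivative of the orbit along
the solution starting at $(s,0)$ is a variation with $dp=-p$ and
$\omega_N=0$, so it obeys \eqref{eq_rho}. As long as the solution exists, the
$n$th collision point is therefore a $\rho_n$-Lipschitz function of $u$, and
it stays at distance at least $\rho_n$ from $\Sing$. Likewise $s(u)$ stays
away from $\partial I$. Since $\hat\F$ is continuous off $\Sing$, the solution
has a limit in $U$ at the end of its interval of existence. Hence it exists
on all of $[0,1]$.

Write $\Delta$ for the difference between the values of a quantity at $u=1$
and at $u=0$. The endpoints of the $n$th flight move by at most $\rho_n$ and
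$\rho_{n+1}\le\rho_n$, so $|\Delta\tau_n|\le2\rho_n$ for $n<N$. Together with
$|\Delta\log\cc_n|\le C\delta^2$ this proves \eqref{eq_close}.

\emph{The derivative of $\Phi$.}
Since $\frac\pi2-|\vp_n|>2\rho_n$ at $u=0$, the value of $\cos\vp_n$ changes
by at most a bounded factor during the deformation. From \eqref{eq_Dab},
\eqref{eq_rho}, \eqref{eq_positive} and $\ep^2\le\ep\delta^2\le\rho_n$ we get
\[
|\Delta\log a_n|+|\Delta\log b_n^*|+|\Delta\log r_n|
\le\frac{C\rho_n}{\cos\vp_n}\qquad(n\ge1).
\]
Let $(\xi_n,\omega_n)$ and $(\xi_n',\omega_n')$ belong to the variations
$\partial/\partial s$ along the two orbits, and put
$R_n=\max(\xi_n'/\xi_n,\ \omega_n'/\omega_n)$. As $\xi_0=\cos\vp_0$ and
$\omega_0=\K_0+\gamma'(s)$, we have $\log R_0\le C\rho_0/\cos\vp_0$. All terms
in \eqref{eq_positive} and in the first equation of \eqref{eq_jacobi} are
positive. Therefore
\[
\frac{\xi_n'}{\xi_n}\le\frac{a_n'}{a_n}\,R_{n-1}
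\big(1+|\Delta\tau_{n-1}|\,B_{n-1}\big),
\qquad
\frac{\omega_n'}{\omega_n}\le
\max\Big(\frac{r_n'}{r_n}\,\frac{\xi_n'}{\xi_n},\
\frac{(b_n^*)'}{b_n^*}\,R_{n-1}\Big),
\]
and so
\[
\log R_n\le\log R_{n-1}+2\rho_{n-1}B_{n-1}+\frac{C\rho_n}{\cos\vp_n}.
\]
We sum over $n$, using \eqref{eq_B} and the fact that $\rho_n$ is decreasing.
This gives
\[
\log R_N\le C\sum_{n=0}^N\frac{\rho_n}{\cos\vp_n}\le CX(s,p).
\]
By \eqref{eq_ratio}, $|d\Phi/ds|=\omega_N/\omega_N'\ge1/R_N$, which proves
\eqref{eq_jac}.
\end{proof}

\section{Billiard approximation}

We now show that most orbits starting in the thickened curve follow the
averaged motion and have small $X$. The averaged motion is the solution
$(\bar\cc(\bar t),t(\bar t))$ of
\begin{equation}
\label{eq_avg}
\frac{d\bar\cc}{d\bar t}=h(\bar\cc),\qquad
\frac{dt}{d\bar t}=\frac{\bar\tau}{\bar\cc},\qquad
\bar\cc(0)=\cc_*,\quad t(0)=0,
\end{equation}
where
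\[
h(\cc)=-\cc\int_0^{\pi/2}q(\cc\cos\vp)\cos^3\vp\,d\vp .
\]
The function $h(\cc)/\cc$ is bounded and Lipschitz in $\log\cc$, so the
solution is unique and exists for all $\bar t\ge0$. The deviation of a regular
orbit from it is
\[
D=\max_{0\le n\le N}
\big(|\cc_n-\bar\cc(\ep n)|+|t_n-t(\ep n)|\big).
\]

Let $\Prob$ be normalized Lebesgue measure on $I\times\Omega_\delta$, and let
$\Exp$ be its expectation. The law of $\hat x_0(s,p)$ has density at most
$C\delta^{-3}$ with respect to $\mu$. By Lemma~\ref{lem_volume},
\begin{equation}
\label{eq_density}
\Exp\,g(\hat x_n)\le C\delta^{-3}\int_{\M\times J}g\,d\mu
\qquad\text{for all }g\ge0\text{ and }n\le N .
\end{equation}
The next lemma is the Anosov--Kasuga theorem for our system. We prove it by
Kasuga's method of approximation by coboundaries.

\begin{lemma}[Averaging in volume]
\label{lem_kasuga}
There is a constant $C_1$ such that, for every fixed small $\delta$,
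\[
\lim_{\ep\to0}\Prob\{D>C_1\delta^2\}=0 .
\]
\end{lemma}

\begin{proof}
Let $g$ be a bounded measurable function on $\M\times J$, and put
$\bar g(\cc)=\int g(x,\cc)\,\nu(dx)$. We claim that
\begin{equation}
\label{eq_lln}
\lim_{\ep\to0}\Exp\,\max_{n\le N}
\Big|\ep\sum_{k<n}\big(g(\hat x_k)-\bar g(\cc_k)\big)\Big|=0 .
\end{equation}
By (B3), the $\hat\F_0$-invariant functions in $L^2(\M\times J,\mu)$ depend on
$\cc$ only. So $g-\bar g$ is orthogonal to them, and it lies in the closure
of the coboundaries. Lipschitz functions are dense in $L^2$. Given $\beta>0$,
we can therefore write
\[
g-\bar g=V\circ\hat\F_0-V+E,\qquad
V\text{ Lipschitz},\quad\int|E|\,d\mu<\beta .
\]
By \eqref{eq_P}, $V(\hat\F_0\hat x_k)=V(\hat x_{k+1})+O(\ep)$. The terms
containing $V$ thus telescope, and they contribute $O(\ep)$ to \eqref{eq_lln},
with a constant depending on $V$. By \eqref{eq_density}, the terms containing
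$E$ contribute at most $C\delta^{-3}\beta$. As $\beta$ is arbitrary,
\eqref{eq_lln} follows.

We apply \eqref{eq_lln} to $g=-q(\cc\cos\tvp)\cos^2\tvp$, where $\tvp$ is the
angle of $\F x$, and to $g=\tau(x)/\cc$. The averages are $h(\cc)/\cc$ and
$\bar\tau/\cc$. In view of \eqref{eq_H} and \eqref{eq_P},
\[
\log\cc_n=\log\cc_0+\ep\sum_{k<n}\frac{h(\cc_k)}{\cc_k}+o(1),\qquad
t_n=\ep\sum_{k<n}\frac{\bar\tau}{\cc_k}+o(1),
\]
where the maximum over $n\le N$ of the errors tends to zero in probability.
The values of the solution of \eqref{eq_avg} at $\bar t=\ep n$ satisfy the
same relations with errors $O(\ep)$. Since $|\log\cc_0-\log\cc_*|\le\delta^2$,
Gronwall's inequality gives $D\le C\delta^2+o(1)$.
\end{proof}

Lemma~\ref{lem_kasuga} also tells us where the speed is at time $n$. This
improves the factor $\delta^{-3}$ in \eqref{eq_density} to $\delta^{-1}$,
which is enough to keep most orbits away from the singularities.

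\begin{lemma}[Avoidance of singularities]
\label{lem_avoid}
For every $\beta>0$,
\[
\lim_{\delta\to0}\ \limsup_{\ep\to0}\ \Prob\{X\ge\beta\}=0 .
\]
\end{lemma}

\begin{proof}
The event $X=\infty$ has probability at most $C\delta$. By
Lemma~\ref{lem_kasuga} we may restrict attention to the event
$A=\{D\le C_1\delta^2\}$. Apply \eqref{eq_density} to the function
$\chi_{\rho_n}(x)\,\mathbf 1\{|\cc-\bar\cc(\ep n)|\le C_1\delta^2\}$. By
\eqref{eq_chi},
\[
\Exp\big[\mathbf 1_A\,\chi_{\rho_n}(x_n)\big]
\le C\delta^{-3}\cdot\delta^2\cdot\rho_n\le C(\theta^n+\ep\delta).
\]
For any fixed $n_0$, Markov's inequality now gives
\begin{equation}
\label{eq_tail}
\Prob\Big(A\cap\Big\{\sum_{n=n_0}^N\chi_{\rho_n}(x_n)\ge\frac\beta2\Big\}\Big)
\le\frac C\beta\,(\theta^{n_0}+\delta).
\end{equation}

It remains to treat the terms with $n<n_0$. By Lemma~\ref{lem_positive}
applied with $\eta\equiv0$, the elastic orbit of $(s,\gamma(s))$ avoids
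$\Sing$ for almost every $s$. Fix such an $s$, and let $\delta,\ep\to0$. For
each $n<n_0$ we have $\rho_n\to0$, and by continuity
$x_n(s,p)\to\F^n(s,\gamma(s))$ uniformly in $p\in\Omega_\delta$. Hence
$\sum_{n<n_0}\chi_{\rho_n}(x_n)\to0$ in probability. Together with
\eqref{eq_tail} this shows that
\[
\limsup_{\delta\to0}\ \limsup_{\ep\to0}\ \Prob\{X\ge\beta\}
\le C\theta^{n_0}/\beta ,
\]
and $n_0$ is arbitrary.
\end{proof}

\section{Averaged dynamics}

Call a probability measure on $\M$ \emph{admissible} if it is a mixture
$\int\nu_\alpha\,\lambda(d\alpha)$ of probability measures, each of which is
absolutely continuous with respect to length on an unstable curve. The curves
of a standard family have positive slope and bounded curvature. Up to its
endpoints, each of them is thus a countable union of unstable curves in our
sense. So the measure of every standard family is admissible, and the
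following theorem contains the theorem on averaged joint dynamics in
\cite[Section 6]{Grigo}. The regularity of the densities and the condition
$\mathcal Z<\infty$ on the lengths of the curves, which are assumed there,
are not needed.

\begin{theorem}[Averaged joint dynamics]
\label{thm_joint}
Let $Q$ be a piecewise $C^3$ dispersing table with finite horizon and no
cusps, and assume \eqref{eq_H}. Let $\nu_0$ be admissible, let $\cc_*>0$, and
let $0<\bar T<\infty$. For the orbit of $(x_0,\cc_*)$, let $\cc^{(\ep)}$ and
$t^{(\ep)}$ be the piecewise linear functions that take the values $\cc_n$
and $t_n$ at $\bar t=\ep n$. Then
\[
\lim_{\ep\to0}\int\Big(
\sup_{0\le\bar t\le\bar T}|\cc^{(\ep)}(\bar t)-\bar\cc(\bar t)|
+\sup_{0\le\bar t\le\bar T}|t^{(\ep)}(\bar t)-t(\bar t)|
\Big)\,\nu_0(dx_0)=0,
\]
where $(\bar\cc,t)$ is the solution of \eqref{eq_avg}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_positive}, $\nu_0$-almost every orbit is regular. The
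integrand is at most $2D+C\ep$. Moreover $D$ is bounded uniformly in $\ep$
and $x_0$, because $\cc_n\in J$ and $\tau$ is bounded. By absolute continuity
of the $\nu_\alpha$ and dominated convergence in $\alpha$, it suffices to show
for each unstable curve that $D(s,0)\to0$ in Lebesgue measure on $I$. Here
$D(s,p)$ denotes the deviation of the orbit of $\hat x_0(s,p)$.

Fix $0<\beta<1$. By Lemmas~\ref{lem_kasuga} and~\ref{lem_avoid}, for every
sufficiently small $\delta$ and then for all sufficiently small $\ep$,
\[
\Prob\{X<\beta,\ D\le C_1\delta^2\}>1-\beta .
\]
By Fubini's theorem there is a $p\in\Omega_\delta$ for which the set
\[
Y=\{s\in I: X(s,p)<\beta,\ D(s,p)\le C_1\delta^2\}
\]
has measure $|Y|\ge(1-\beta)|I|$. Let $\Phi$ be the map given by
Lemma~\ref{lem_shadow} for this $p$. By \eqref{eq_close} we have
$D(\,\cdot\,,0)\le C\delta^2$ on $\Phi(Y)$. Since $\Phi$ is injective,
\eqref{eq_jac} gives
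\[
|\Phi(Y)|\ge e^{-C\beta}(1-\beta)\,|I| .
\]
As $\beta$ and $\delta$ can be taken arbitrarily small, $D(\,\cdot\,,0)\to0$
in measure.
\end{proof}

It remains to pass to physical time. Since $dt/d\bar t\ge\bar\tau/\cc_*$, we
may regard $\bar\cc$ as a function of $t\in[0,\infty)$. This function is
Lipschitz and satisfies $d\bar\cc/dt=\bar\cc\,h(\bar\cc)/\bar\tau$, which is
\eqref{eq_haff}. Given $t_{\max}$, choose $\bar T$ with
$t(\bar T)>t_{\max}+1$. If $D<1$, then every $t\le t_{\max}$ lies in an
interval $[t_n,t_{n+1})$ with $n<N$. The speed at time $t/\ep$ is then
$\cc_n$, and $|t-t(\ep n)|\le D+C\ep$. So this speed differs from the solution
of \eqref{eq_haff} at time $t$ by at most $C(D+\ep)$. Since $D\to0$ in
$\nu_0$-probability, Theorem~\ref{thm_main} follows.

\section{Conclusion}

For constant restitution, $\eta\equiv\ep$, we have $q\equiv1$, and
\eqref{eq_haff} integrates to the classical form of Haff's law,
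\[
\frac1{\bar\cc(t)}=\frac1{\cc_*}+\frac{2\,|\partial Q|}{3\pi|Q|}\,t .
\]

Each hypothesis has a limited role in the proof. Ergodicity enters only in
Lemma~\ref{lem_kasuga}, and the bound on $\eta_2$ only in
Lemma~\ref{lem_shadow}. Apart from the quoted properties of the elastic map,
the absence of cusps is used only in Lemma~\ref{lem_corner}. The finite
horizon bounds $\tau$ and gives the linear estimate \eqref{eq_chi}, which
allows us to sum over $O(1/\ep)$ collisions.

The theorem asserts no rate of convergence, and an argument based on
ergodicity alone does not provide one. For rates or for fluctuations around
Haff's law, quantitative methods such as those of \cite{Grigo,CD,DL} remain
the natural tools.

\end{document}
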